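\documentclass[11pt,letterpaper]{article}

\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbf{E}}
\newcommand{\Var}{\mathbf{Var}}
\renewcommand{\Pr}{\mathbf{Pr}}
\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\Index}{\textnormal{\textsc{Index}}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cB}{\mathcal{B}}

\title{Streaming Cosine Density Moments:\\ Inside and Beyond the Orthant}
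\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $u_1,\ldots,u_n\in\R^d$ be a stream of unit vectors with pairwise nonnegative inner products, and let $M_p:=\sum_i(\sum_j\ip{u_i}{u_j})^p$ be its $p$-th cosine density moment. For integers $p>2$ and a sufficiently small constant error, Zhang (2026) proved that approximating $M_p$ in one pass takes $\Omega(d^{\rho_p})$ bits, where $\rho_p=\frac{p^2(p-1)}{2(p^2-2)}$. We raise this exponent for every $p$. For all real $p>2$ and every constant approximation factor, we prove lower bounds of $\Omega(d^{2-2/p}/\log d)$ and $\Omega(d^{\rho_p+\eta_p})$ bits, where $\eta_p>0$ is a small constant. For the third moment, the exponent increases from $9/7$ to $4/3$.

We also determine the exponent for vectors with nonnegative coordinates. It is exactly $\rho_p$: we give a one-pass $(1+\eps)$-approximation using $\widetilde O(d^{\rho_p}\eps^{-2})$ words, where the previous exponent was $p/2$, and a lower bound that matches it in $d$. Thus nonnegative cosine is polynomially harder than nonnegative coordinates for every $p>2$. The separation comes from \emph{signed tests}, which are query vectors whose negative coordinates reduce interference while all similarities stay nonnegative.
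\end{abstract}

\section{Introduction}
\label{sec:intro}

Frequency moments measure how often the items of a stream repeat~\cite{AMS99}. When the items are vectors that represent documents or images, exact repetitions are rare, and it is more informative to measure how much the items resemble one another. Density moments~\cite{LZ26} do this by letting each item contribute its similarity to every other item. For nonzero vectors $x_1,\ldots,x_n\in\R^d$ under cosine similarity, one sets
$$
u_i:=\frac{x_i}{\norm{x_i}_2},\qquad D_i:=\sum_{j\in[n]}\ip{u_i}{u_j},\qquad M_p:=\sum_{i\in[n]}D_i^p .
$$
On standard basis vectors, $M_p$ is the frequency moment $F_{p+1}$. For $p>2$ it is a measure of skew, being large when a few items resemble a large part of the stream.

For $M_p$ to make sense at every real $p$, the densities $D_i$ should be positive. Two natural promises ensure this. In the \emph{nonnegative-cosine regime}, all inner products $\ip{u_i}{u_j}$ are nonnegative. In the more restrictive \emph{orthant regime}, all coordinates of all vectors are nonnegative. For example, a stream of word counts, histograms, or ReLU activations lies in the orthant. If we apply an unknown rotation to it, then it keeps its cosines and its moments, but in general it satisfies only the first promise.

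Zhang~\cite{Zha26} initiated the study of cosine density moments in data streams. Under nonnegative cosine, that paper gives a one-pass algorithm using $\widetilde O_p(d^{p/2}\eps^{-4+4/p})$ words for real $p>2$. Its main theorem is a lower bound of $\Omega_p(d^{\rho_p})$ bits, where
$$
\rho_p:=\frac{p^2(p-1)}{2(p^2-2)},
$$
for integers $p>2$ and a sufficiently small constant error $\eps_p$. It leaves open the correct exponent of $d$ and the dependence on $\eps$, and we know of no later progress on either. We ask: \emph{is $\rho_p$ the right exponent, and does the answer depend on which promise is made?}

We show that $\rho_p$ is the right exponent in the orthant for every $p>2$, and that it is never the right exponent under nonnegative cosine.

\vspace{2mm}
\noindent{\bf Our Results.\ }
Throughout, $p>2$ is a fixed real number, and $\widetilde O(\cdot)$ hides factors polynomial in $\log(nd/\eps)$. Our main result strengthens the main theorem of~\cite{Zha26}.

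\begin{theorem}[Theorems~\ref{thm:small-p} and~\ref{thm:main}]
\label{thm:intro-main}
For every real $p>2$ there is $\eta_p>0$ such that, for every constant $\eps\in(0,1)$, every one-pass $(1+\eps)$-approximation algorithm for $M_p$ in the nonnegative-cosine regime uses
$$
\Omega_{p,\eps}\left(\max\left\{\frac{d^{2-2/p}}{\log d},\ d^{\rho_p+\eta_p}\right\}\right)
$$
bits of space.
\end{theorem}

Besides having a larger exponent, the theorem covers noninteger $p$ and every constant approximation factor. We have $2-2/p>\rho_p$ exactly when $p<1+\sqrt5$. In particular, for $p=3$ the exponent rises from $9/7$ to $4/3$. The constant $\eta_p$ is explicit but very small, and we do not optimize it. Its positivity matters because of our second result.

\begin{theorem}[Theorems~\ref{thm:orthant-ub} and~\ref{thm:orthant-lb}]
\label{thm:intro-orthant}
For every real $p>2$, there is a one-pass $(1+\eps)$-approximation algorithm for $M_p$ in the orthant regime that uses $\widetilde O_p(d^{\rho_p}\eps^{-2})$ words. Conversely, $\Omega_{p,\eps}(d^{\rho_p})$ bits are necessary in this regime for every constant $\eps\in(0,1)$.
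\end{theorem}

Up to logarithmic factors, this closes the gap in $d$ for nonnegative data. It also shows that the construction of~\cite{Zha26} could not have given a larger exponent, because it lies in an orthant after a fixed change of basis.\footnote{Before rounding, its only negative coordinates occur in components $\lambda e\pm\mu g$ with $e,g$ orthonormal and $\lambda>\mu>0$. These components are nonnegative in the basis $(e\pm g)/\sqrt2$.}

The same estimator improves the dependence on $\eps$ under nonnegative cosine. A bound with $\eps^{-2}$ was known for even integers $p$~\cite{Zha26}.

\begin{theorem}[Theorem~\ref{thm:general-ub}]
For every real $p>2$, there is a one-pass $(1+\eps)$-approximation algorithm for $M_p$ in the nonnegative-cosine regime that uses $\widetilde O_p(d^{p/2}\eps^{-2})$ words.
\end{theorem}

Table~\ref{tab:results} compares these bounds with the earlier ones. We do not determine the exponent in the nonnegative-cosine regime, where a gap to $p/2$ remains.

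\begin{table}[t]
\centering
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|l|}
\hline
Regime & Bound & Zhang~\cite{Zha26} & This paper\\
\hline
Nonnegative cosine & Lower & $\Omega(d^{\rho_p})$ & $\Omega(d^{2-2/p}/\log d)$ and $\Omega(d^{\rho_p+\eta_p})$\\
 & Upper & $\widetilde O(d^{p/2}\eps^{-4+4/p})$ & $\widetilde O(d^{p/2}\eps^{-2})$\\
\hline
Orthant & Lower & $\Omega(d^{\rho_p})$ (implicit) & $\Omega(d^{\rho_p})$\\
 & Upper & $\widetilde O(d^{p/2}\eps^{-4+4/p})$ & $\widetilde O(d^{\rho_p}\eps^{-2})$\\
\hline
\end{tabular}
\caption{One-pass space for $M_p$ with $p>2$, in words for upper bounds and in bits for lower bounds. The earlier lower bounds need an integer $p$ and a small constant $\eps$. Ours hold for real $p$ and every constant $\eps\in(0,1)$. For even $p$, the earlier upper bound is $O(d^{p/2}\eps^{-2})$.}
\label{tab:results}
\end{table}

\subsection{Related Work}

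\noindent{\bf Similarity-Aware Statistics.\ }
Liu and Zhang~\cite{LZ26} study density moments for arbitrary similarity functions, where one pass requires linear space. See~\cite{Zha26c} for more passes and~\cite{Zha26b} for the Gaussian kernel. The work closest to ours is~\cite{Zha26}. We take from it the use of sparse nonnegative codes, the suffix by which Bob poses a query, and the balance of parameters that defines $\rho_p$. We do not use its equal-sum and finite-difference gadgets, which is why our bounds extend to real $p$ and to large approximation factors.

\vspace{2mm}
\noindent{\bf Subspace Sketches.\ }
If $A$ has rows $u_i$ and $s=\sum_iu_i$, then $M_p=\norm{As}_p^p$. Li, Wang, and Woodruff~\cite{LWW20} show that, for $p>2$ and constant error, $\widetilde\Theta(d^{p/2})$ bits are necessary and sufficient to estimate $\norm{Ax}_p$ for a general matrix $A$ and a later query $x$. Their bound does not decide our problem, in which the rows have nonnegative inner products and the query must be assembled from further rows.

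\vspace{2mm}
\noindent{\bf Sampling Methods.\ }
Our estimator is built from known ideas. Estimating a sum from approximations of varying accuracy underlies~\cite{IW05} and precision sampling~\cite{AKO11}. Subsampling a telescoping sum is randomized multilevel Monte Carlo~\cite{Gil08,RG15,BGP19}. Inner products are estimated from one $\ell_2$-sampled coordinate in~\cite{CHW12}. Our weights are upper bounds on sensitivities~\cite{LS10}, computed from the prefix as in online row sampling~\cite{CMP16}. The new point is that, in the orthant, weights of total $\widetilde O(d^{\rho_p})$ control both which vectors to keep and how many of their coordinates to keep.

\section{Technical Overview}
\label{sec:overview}

Write $s:=\sum_iu_i$, so that $D_i=\ip{u_i}{s}$. This section is informal and ignores constant and logarithmic factors.

\subsection{Upper Bounds: Heads and Tails}

When $u_i$ arrives, $s$ is not yet known. We therefore store random coordinates of $u_i$ and multiply them with $s$ at the end. Suppose that one sample estimates $D_i$ with root mean square at most $(\kappa_iM_p)^{1/p}$, for a weight $\kappa_i$ known on arrival. We show that $\eps^{-2}\sum_i\kappa_i$ samples in total are then enough to estimate $M_p$.

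In the orthant, we split each vector into a \emph{head}, formed by its $k$ largest coordinates, and a \emph{tail}. Since coordinates cannot cancel, $M_p\ge\sum_{i,c}(u_{ic}s_c)^p$. We can thus charge the head entries to their columns, which gives total weight $dk^{p-2}$. A vector with a large tail has large $\ell_1$ norm. Many such vectors must overlap, and so they force $M_p$ to be large. This gives total weight $d^{p/2}k^{-p/(p+1)}$ for the tails. When $k$ balances the two costs, both equal $d^{\rho_p}$.

\subsection{Lower Bounds: Leaving the Orthant}

In our reductions from \Index, Alice inserts a prefix and Bob appends a suffix that pushes $s$ in a \emph{test direction} $x$. The resulting moment reveals $\sum_u\ip{u}{x}^p$, summed over the prefix, up to a constant factor and an additive error. The promise only requires $x$ to have nonnegative inner products with Alice's vectors. By Theorem~\ref{thm:intro-orthant}, an improvement must use instances that fit in no fixed orthant. We give two ways to do so.

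\vspace{2mm}
\noindent{\bf Hiding Information in a Basis.\ }
Alice inserts $m=\Theta(d)$ orthonormal vectors, so that all her densities equal one. Her bits determine \emph{which} orthonormal system she uses. Each vector carries $k$ bits, and each bit changes its inner product with one test by $k^{-1/2}$. The other vectors respond to that test by about $m^{-1/2}$, and a common shift makes their responses nonnegative. The bit is visible when $k^{-p/2}\ge m^{1-p/2}$, which allows $mk=m^{2-2/p}$ bits.

\vspace{2mm}
\noindent{\bf Signed Tests.\ }
For larger $p$ we return to sparse codes. View a word in $[q]^b$ as a $0/1$ vector of length $bq$. The inner product of two words is their number $A$ of agreements, and $\lambda:=\E[A]=b/q$ is small for random words. If Bob tests with a codeword, then a typical other codeword interferes by $\E[A^p]\approx\lambda$. By subtracting a multiple of the all-ones vector, he can change the response to $A-\tau$. The interference drops to about $\lambda(1-\tau)^p$, while the signal $b-\tau$ hardly moves. A $t$-fold tensor power with $t=\Theta(\log d)$ turns this constant gain into a polynomial one.

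The difficulty is that the response $\prod_l(A_l-\tau)$ can be negative, which breaks the promise. We repair it by adding a second, positive product. There are a positive affine function $g$ with $g(1)=1-\tau$ and a number $\theta$ close to one such that
$$
\Big|\prod_{l\in[t]}(A_l-\tau)\Big|\le\theta^{\sum_lA_l-t}\prod_{l\in[t]}g(A_l).
$$
We choose the code so that distinct codewords have total agreement at most $13t/12$. Adding $\theta^{t/12}\prod_lg(A_l)$ then makes every response nonnegative, and it costs only part of the gain.

\section{Preliminaries}
\label{sec:prelim}

\noindent{\bf Model and Conventions.\ }
We use the model of~\cite{Zha26}. The input is a stream of nonzero vectors, which we identify with its normalization $P=(u_1,\ldots,u_n)$. We write $u_{ic}$ for the $c$-th coordinate of $u_i$, and $\norm{\cdot}$ for the Euclidean or operator norm. A $(1+\eps)$-approximation to $X$ is a number in $[(1-\eps)X,(1+\eps)X]$. Since $\frac{1+\eps}{1-\eps}$ is unbounded, a lower bound for all constant $\eps\in(0,1)$ covers all constant approximation factors.

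Upper bounds count words, each holding one scalar or index (see also Remark~\ref{rem:words}). Our algorithms need only an upper bound $n$ on the stream length. They succeed with probability $0.9$, which the median of $O(\log(1/\delta))$ copies raises to $1-\delta$. Lower bounds count bits, apply to algorithms with error probability $1/3$, and assume that $d$ is sufficiently large. All hard streams have length $\operatorname{poly}(d)$ and rational coordinates of $O_p(\log d)$ bits.

Set $\sigma_p:=\frac{(p-2)(p+1)}{2(p^2-2)}\in(0,\frac12)$. Direct calculation gives
\begin{equation}
\label{eq:exponents}
\rho_p=1+(p-2)\sigma_p=\frac p2-\frac{p}{p+1}\sigma_p,
\qquad
1+(p^2-2)\sigma_p=\frac{p(p-1)}2 .
\end{equation}

The following inequalities are implicit in~\cite[Section~7]{Zha26}.

\begin{lemma}
\label{lem:basic}
Every nonnegative-cosine stream of $n$ vectors in $\R^d$ satisfies
$$
n\norm{s}^p\le d^{p/2}M_p
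\qquad\text{and}\qquad
\norm{s}^{p+1}\le d^{(p-1)/2}M_p .
$$
\end{lemma}

\begin{proof}
Assume $n\ge1$. The Gram matrix $G$ has entries in $[0,1]$, trace $n$, and rank at most $d$. Hence $\norm{s}^2=\sum_{i,j}G_{ij}\ge\sum_{i,j}G_{ij}^2\ge n^2/d$. Since $\sum_iD_i=\norm{s}^2$, H\"older's inequality gives
$$
M_p\ge n^{1-p}\norm{s}^{2p}=n\norm{s}^p\left(\frac{\norm{s}}n\right)^p=\norm{s}^{p+1}\left(\frac{\norm{s}}n\right)^{p-1}.
$$
Now substitute $\norm{s}/n\ge d^{-1/2}$.
\end{proof}

\noindent{\bf Communication Complexity.\ }
In $\Index_N$, Alice holds $z\in\{0,1\}^N$ and sends a single message to Bob, who holds $r\in[N]$ and outputs $z_r$.

\begin{lemma}[see \cite{KNR99}]
\label{lem:index}
Every one-way public-coin protocol for $\Index_N$ whose error is a constant below $1/2$ communicates $\Omega(N)$ bits.
\end{lemma}

In our reductions Alice knows the final stream length and can send it with $O_p(\log d)$ bits. The lower bounds therefore hold even if the algorithm is told this length in advance.

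\vspace{2mm}
\noindent{\bf Roadmap.\ }
Section~\ref{sec:ub} contains the algorithms. Section~\ref{sec:tools} develops two tools shared by all the reductions. Section~\ref{sec:small-p} proves the lower bound with exponent $2-2/p$, and Section~\ref{sec:all-p} proves those with exponents $\rho_p$ and $\rho_p+\eta_p$.

\section{Higher Density Moments: Upper Bounds}
\label{sec:ub}

Both algorithms use the same estimator. They differ only in how they sample coordinates.

\begin{definition}
\label{def:rule}
A \emph{sampling rule of weight $K\ge1$} for a class of streams is a deterministic procedure using $O(d)$ words. When $u_i$ arrives, it specifies a number $\kappa_i>0$ and the distribution of a random vector $\xi_i\in\R^d$ with at most two nonzero coordinates. For every stream in the class, with final sum $s$ and final moment $M_p$, it must satisfy
$$
\E[\xi_i]=u_i,\qquad \E\big[\ip{\xi_i}{s}^2\big]\le(\kappa_iM_p)^{2/p},\qquad \sum_i\kappa_i\le K .
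$$
\end{definition}

The first two conditions imply
\begin{equation}
\label{eq:sensitivity}
D_i\le(\kappa_iM_p)^{1/p}.
\end{equation}

\subsection{A Multilevel Estimator}

Let $c_p:=p2^{p-1}$, $J:=\lceil\log_2(16c_pK/\eps)\rceil$, and $\Lambda:=10^6c_p^2J/\eps^2$. Let $B$ be the least odd integer that is at least $8\ln(100n(J+1))$.

For $0\le j\le J$, the \emph{level-$j$ probe} of $u_i$ consists of $B$ batches, each with $4^{j+1}$ independent copies of $\xi_i$. Once $s$ is known, we average $\ip{\xi_i}{s}$ within each batch and let $Z_{ij}$ be the median of these averages. For a guess $U$ of the moment, define
\begin{equation}
\label{eq:Y}
h_{ij}:=2^{-j}(\kappa_iU)^{1/p},
\qquad
Y_{ij}(U):=\begin{cases}Z_{ij}^p,& Z_{ij}>2h_{ij},\\ 0,&\text{otherwise.}\end{cases}
\end{equation}
Algorithm~\ref{alg:main} subsamples the differences between consecutive levels. The guess is used only after the stream has ended.

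\begin{algorithm}[t]
\caption{One-pass estimator for $M_p$ from a sampling rule}
\label{alg:main}
\DontPrintSemicolon
\KwIn{A stream of at most $n$ vectors, a sampling rule of weight $K$, and $\eps\in(0,1)$}
\KwOut{A $(1+\eps)$-approximation to $M_p$}
$s\gets\mathbf 0$\;
\ForEach{incoming $u_i$}{
  $s\gets s+u_i$; obtain $\kappa_i$ and the distribution of $\xi_i$ from the rule\;
  For each $j\in[J]$, select $(i,j)$ independently with probability $\pi_{ij}:=\min\{1,\Lambda\kappa_i4^{-j}\}$\;
  For each selected $(i,j)$, store $j$, $\kappa_i$, and the probes of $u_i$ at levels $j-1$ and $j$ (a probe needed by two pairs is drawn only once)\;
  \lIf{more than $500\Lambda KJB$ samples are stored}{\KwRet{\textnormal{\textsc{Overflow}}}}
}
\For{$U=2^{\lceil(p+1)\log_2n\rceil},\ldots,4,2,1$}{
  $\widehat M(U)\gets\sum_{(i,j)\text{ selected}}\big(Y_{ij}(U)-Y_{i,j-1}(U)\big)/\pi_{ij}$\;
  \lIf{$\widehat M(U)\ge U/4$}{\KwRet{$\widehat M(U)$}}
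}
\end{algorithm}

\begin{lemma}
\label{lem:estimator}
Given a sampling rule of weight $K$ for a class of nonnegative-cosine streams, Algorithm~\ref{alg:main} returns a $(1+\eps)$-approximation to $M_p$ with probability at least $0.9$. It uses $O_p(d+K\eps^{-2}\log^3(2nK/\eps))$ words.
\end{lemma}

\begin{proof}
A selected pair $(i,j)$ needs at most $5B4^j$ samples, each of $O(1)$ words. The expected number of samples is thus at most $5\Lambda KJB$, and overflow has probability at most $0.01$. The cap gives the space bound. We analyze accuracy without the cap.

Imagine that all probes are drawn, whether or not they are stored. By Chebyshev's inequality, a batch average at level $j$ misses $D_i$ by more than $2^{-j}(\kappa_iM_p)^{1/p}$ with probability at most $1/4$. By Hoeffding's inequality, the median does so with probability at most $e^{-B/8}$. Hence, with probability at least $0.99$,
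\begin{equation}
\label{eq:probes}
|Z_{ij}-D_i|\le h_{ij}\qquad\text{for all $i$, all $j$, and all $U\ge M_p$.}
\end{equation}
Fix probes satisfying~\eqref{eq:probes}, so that only the selection of pairs is random. Fix also a guess $U\ge M_p$, and write $Y_{ij}=Y_{ij}(U)$.

By~\eqref{eq:sensitivity} we have $Z_{i0}\le D_i+h_{i0}\le2h_{i0}$, and so $Y_{i0}=0$. We claim that for all $j$,
\begin{equation}
\label{eq:level-error}
|Y_{ij}-D_i^p|\le c_pD_i^{p-1}h_{ij}.
\end{equation}
If $Z_{ij}>2h_{ij}$, then $D_i>h_{ij}$ and $0<Z_{ij}<2D_i$, so the mean value theorem gives the claim. Otherwise $Y_{ij}=0$ and $D_i\le3h_{ij}$, and the claim holds because $c_p\ge3$.

The differences telescope, so $\E[\widehat M(U)]=\sum_iY_{iJ}$. By~\eqref{eq:level-error} and H\"older's inequality,
$$
\big|\E[\widehat M(U)]-M_p\big|\le c_p2^{-J}\sum_iD_i^{p-1}(\kappa_iU)^{1/p}\le c_p2^{-J}M_p^{1-1/p}(KU)^{1/p}\le\frac{\eps U}{16}.
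$$
Next, \eqref{eq:level-error} gives $|Y_{ij}-Y_{i,j-1}|\le3c_pD_i^{p-1}h_{ij}$. Pairs with $\pi_{ij}=1$ add no variance, and $D_i^{p-2}\le(\kappa_iU)^{1-2/p}$ by~\eqref{eq:sensitivity}. Therefore
$$
\Var[\widehat M(U)]\le\sum_i\sum_{j\in[J]}\frac{9c_p^2D_i^{2p-2}\,4^{-j}(\kappa_iU)^{2/p}}{\Lambda\kappa_i4^{-j}}\le\frac{9c_p^2J}{\Lambda}\,UM_p .
$$
A deviation from the mean larger than $\eps U/16$ thus has probability at most $0.003M_p/U$. Summing over the powers of two $U\ge M_p$, we find that with probability at least $0.99$,
\begin{equation}
\label{eq:all-guesses}
|\widehat M(U)-M_p|\le\eps U/8\qquad\text{for every guess }U\ge M_p .
\end{equation}

Since $1\le M_p\le n^{p+1}$, some guess lies in $[M_p,2M_p)$. By~\eqref{eq:all-guesses}, it passes the stopping test. The algorithm therefore stops at a guess $U\ge M_p$. At that guess $M_p\ge U/4-U/8=U/8$, so the error is at most $\eps U/8\le\eps M_p$.
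\end{proof}

\subsection{The Nonnegative-Cosine Regime}

\begin{theorem}
\label{thm:general-ub}
For every real $p>2$ and $\eps\in(0,1)$, there is a one-pass $(1+\eps)$-approximation algorithm for $M_p$ in the nonnegative-cosine regime using $O_p(d^{p/2}\eps^{-2}\log^4(2nd/\eps))$ words.
\end{theorem}

\begin{proof}
Let $\xi_i:=e_c/u_{ic}$ with probability $u_{ic}^2$, and let $\kappa_i:=d^{p/2}/i$. Then $\E[\xi_i]=u_i$. The stream has at least $i$ vectors, so Lemma~\ref{lem:basic} gives $\E[\ip{\xi_i}{s}^2]\le\norm{s}^2\le(\kappa_iM_p)^{2/p}$. This is a sampling rule of weight $d^{p/2}(1+\ln n)$, and Lemma~\ref{lem:estimator} applies.
\end{proof}

\subsection{The Orthant Regime}

Now assume that every $u_i$ lies in $\R^d_{\ge0}$. Set $k:=\lceil d^{\sigma_p}\rceil$ and $\beta:=d^{-p/2}$. Let $H_i$ index the $k$ largest nonzero coordinates of $u_i$, or all of them if there are fewer than $k$. The \emph{head} of $u_i$ is its restriction to $H_i$, the \emph{tail} is the rest, and $\delta_i$ is the Euclidean norm of the tail. Every tail coordinate is at most $\norm{u_i}_1/k$, which gives the standard bound
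\begin{equation}
\label{eq:tail-norm}
\delta_i\le\min\big\{1,\ \norm{u_i}_1/\sqrt k\big\}.
\end{equation}
The rule maintains $d+1$ nondecreasing counters, whose values after $i$ vectors are
$$
C_c(i):=\beta+\sum_{j\le i}u_{jc}^p\quad(c\in[d]),
\qquad
T(i):=\beta+\sum_{j\le i}\delta_j^p .
$$
The next lemma compares them with the final moment.

\begin{lemma}
\label{lem:counters}
For every $i$,
$$
\sum_{c\in[d]}C_c(i)s_c^p\le2M_p
\qquad\text{and}\qquad
T(i)\norm{s}^p\le2d^{\rho_p}M_p .
$$
\end{lemma}

\begin{proof}
Lemma~\ref{lem:basic} gives $\beta\sum_cs_c^p\le\beta\norm{s}^p\le M_p$, which handles the terms involving $\beta$. All products $u_{jc}s_c$ are nonnegative, so $\sum_c(u_{jc}s_c)^p\le D_j^p$. Summing over $j$ proves the first inequality.

For the second, let $\Delta:=\sum_j\delta_j^p$ and $y:=\sum_j\delta_j^{p-1}u_j$, with both sums over the whole stream. By~\eqref{eq:tail-norm}, we have $0\le y\le s$ coordinatewise and $\norm{y}_1=\sum_j\delta_j^{p-1}\norm{u_j}_1\ge\sqrt k\,\Delta$. The Cauchy--Schwarz and H\"older inequalities give
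$$
\frac{k\Delta^2}{d}\le\norm{y}^2\le\ip{y}{s}=\sum_j\delta_j^{p-1}D_j\le\Delta^{1-1/p}M_p^{1/p}.
$$
Thus $\Delta\le(d/k)^{p/(p+1)}M_p^{1/(p+1)}$. Lemma~\ref{lem:basic} also gives $\norm{s}^p\le(d^{(p-1)/2}M_p)^{p/(p+1)}$. Multiplying these bounds and using~\eqref{eq:exponents}, we obtain
\[
\Delta\norm{s}^p\le d^{p/2}k^{-p/(p+1)}M_p\le d^{\rho_p}M_p .\qedhere
\]
\end{proof}

\begin{theorem}
\label{thm:orthant-ub}
For every real $p>2$ and $\eps\in(0,1)$, there is a one-pass $(1+\eps)$-approximation algorithm for $M_p$ in the orthant regime using $O_p(d^{\rho_p}\eps^{-2}\log^4(2nd/\eps))$ words.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:estimator}, it suffices to give a sampling rule of weight $O_p(d^{\rho_p}\log(2nd))$. We sample one coordinate from the head and one from the tail.

For the head, let $\ell_{ic}:=u_{ic}^p/C_c(i)$ and $S_i:=\sum_{c\in H_i}\ell_{ic}^{1/(p-1)}$. Choose $c\in H_i$ with probability $w_c:=\ell_{ic}^{1/(p-1)}/S_i$, and set $\xi_i':=(u_{ic}/w_c)e_c$. Its expectation is the head of $u_i$. H\"older's inequality gives $S_i^{p-1}\le k^{p-2}\sum_c\ell_{ic}$, so by Lemma~\ref{lem:counters},
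$$
\E\big[\ip{\xi_i'}{s}^p\big]=\sum_{c\in H_i}\frac{u_{ic}^ps_c^p}{w_c^{p-1}}=S_i^{p-1}\sum_{c\in H_i}C_c(i)s_c^p\le\kappa_i'M_p,
\qquad
\kappa_i':=2k^{p-2}\sum_{c\in[d]}\ell_{ic}.
$$
Since $p>2$, it follows that $\E[\ip{\xi_i'}{s}^2]\le(\kappa_i'M_p)^{2/p}$.

For the tail, choose $c\notin H_i$ with probability $u_{ic}^2/\delta_i^2$, and set $\xi_i'':=(\delta_i^2/u_{ic})e_c$. If $\delta_i=0$, set $\xi_i'':=0$. The expectation of $\xi_i''$ is the tail of $u_i$, and Lemma~\ref{lem:counters} gives
$$
\E\big[\ip{\xi_i''}{s}^2\big]\le\delta_i^2\norm{s}^2\le(\kappa_i''M_p)^{2/p},
\qquad
\kappa_i'':=2d^{\rho_p}\frac{\delta_i^p}{T(i)} .
$$

Let $\xi_i:=\xi_i'+\xi_i''$ and $\kappa_i:=2^{p-1}(\kappa_i'+\kappa_i'')$. The first two conditions of Definition~\ref{def:rule} follow from the triangle inequality in $L_2$ and the concavity of $x^{1/p}$. For the third, any numbers $a_1,\ldots,a_n\in[0,1]$ satisfy
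$$
\sum_i\frac{a_i}{\beta+a_1+\cdots+a_i}\le\int_\beta^{\beta+n}\frac{dx}x=\ln(1+n/\beta).
$$
Applying this to each counter gives $\sum_i\kappa_i\le2^p(dk^{p-2}+d^{\rho_p})\ln(1+nd^{p/2})$. Finally, $dk^{p-2}=O_p(d^{\rho_p})$ by~\eqref{eq:exponents}.
\end{proof}

\begin{remark}[Word size]
\label{rem:words}
On inputs with $O(\log(nd))$-bit coordinates, the words stored between updates need only $O_p(\log(nd/\eps))$ bits. The counters are needed only up to a factor of two, and each $\kappa_i$ may be rounded up to a power of two. This changes $K$ by a constant factor. The samples and $s$ are nonnegative, so relative error $\zeta$ in their entries moves an accurate $Z_{ij}$ by $O(\zeta2^Jh_{ij})$. For $\zeta$ a small multiple of $2^{-J}$, quadrupling the batch size restores~\eqref{eq:probes}. Theorem~\ref{thm:orthant-ub} can therefore be compared directly with our bit lower bounds.
\end{remark}

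\section{Query Suffixes and Finite Precision}
\label{sec:tools}

\subsection{The Query Suffix}

We use the suffix of~\cite[Section~8.5]{Zha26}, with an arbitrary test direction in place of a codeword. For $x\in\R^m$ with $\norm{x}\le1$ and an integer $L\ge1$, let $S(x,L)$ consist of $L$ copies of each unit vector
$$
v_\ell:=\left(\frac{x}{\sqrt m},\ \sqrt{1-\frac{\norm{x}^2}m}\,e_\ell\right)\in\R^{2m},\qquad\ell\in[m].
$$
A prefix in $\R^m$ is placed in the first $m$ coordinates, and $\circ$ denotes concatenation.

\begin{lemma}
\label{lem:suffix}
Let $P$ be a nonnegative-cosine stream in $\R^m$ with $M_p(P)\le mL^{p+1}$. Suppose that $\norm{x}\le1$ and $\ip{x}{u}\ge0$ for all $u\in P$. Let $\Phi:=\sum_{u\in P}\ip{x}{u}^p$ and $Q:=L\sqrt m$. Then $P\circ S(x,L)$ is a nonnegative-cosine stream, and
$$
\Phi\le\frac{M_p(P\circ S(x,L))}{Q^p}\le3^{p+1}\big(\Phi+Lm^{1-p/2}\big).
$$
If $P$ and $x$ lie in the orthant, then so does $P\circ S(x,L)$.
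\end{lemma}

\begin{proof}
The claims about signs follow from the definition of $v_\ell$. Let $s_P$ be the sum of $P$. A vector $u\in P$ has final density $\ip{u}{s_P}+Q\ip{u}{x}$, and both terms are nonnegative. The prefix therefore contributes at least $Q^p\Phi$ and at most $2^{p-1}(mL^{p+1}+Q^p\Phi)$.

By Lemma~\ref{lem:basic}, $\norm{s_P}^{p+1}\le m^{(p-1)/2}\cdot mL^{p+1}=Q^{p+1}$. Hence a suffix vector has density
$$
\frac{\ip{x}{s_P}}{\sqrt m}+L\norm{x}^2+L\left(1-\frac{\norm{x}^2}m\right)\le3L,
$$
and the suffix contributes at most $3^pmL^{p+1}$. It remains to note that $mL^{p+1}/Q^p=Lm^{1-p/2}$.
\end{proof}

\subsection{Finite Precision}

As in~\cite{Zha26}, a small common coordinate protects nonnegativity during rounding.

\begin{lemma}
\label{lem:rounding}
For all $n$ and $m\ge2$, there is a map from unit vectors in $\R^m$ to nonzero vectors in $\mathbb Q^{m+1}$ with $O(\log(nm))$-bit coordinates that has the following property. Applied to a nonnegative-cosine stream of length at most $n$, it preserves nonnegative cosine, preserves membership in the orthant, and changes $M_p$ by a factor $1\pm O_p(1/m)$.
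\end{lemma}

\begin{proof}
Let $\zeta:=1/(nm)$. Round each coordinate of $u$ toward zero to a multiple of $\zeta^2/(2m)$, call the result $u'$, and set $\hat u:=(u',\zeta)$. Then $\norm{u'}\le1$ and $\norm{u-u'}\le\zeta^2/2$. Thus, for all unit vectors $u$ and $v$, including $u=v$,
$$
\ip{u}{v}\le\ip{\hat u}{\hat v}\le\ip{u}{v}+2\zeta^2 .
$$
After normalization, every nonnegative cosine stays nonnegative and changes by at most $2\zeta^2$. Every density is at least one and changes by at most $2n\zeta^2\le1/m$.
\end{proof}

From now on, let $\alpha:=\frac{1+\eps}{1-\eps}$. We construct real streams of polynomial length whose moments in the cases $z_r=0$ and $z_r=1$ are separated by known thresholds of ratio at least $2\alpha$. Each player rounds his or her own vectors by Lemma~\ref{lem:rounding}, using one more dimension. The ratio still exceeds $\alpha$, so a $(1+\eps)$-approximation determines $z_r$.

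\section{A Lower Bound from Orthonormal Prefixes}
\label{sec:small-p}

\begin{theorem}
\label{thm:small-p}
For every real $p>2$ and every constant $\eps\in(0,1)$, any one-pass $(1+\eps)$-approximation algorithm for $M_p$ in the nonnegative-cosine regime uses $\Omega_{p,\eps}(d^{2-2/p}/\log d)$ bits.
\end{theorem}

\begin{proof}
Let $m$ be the largest power of two with $6m+1\le d$. Let $k$ be the largest power of two with $k\le c_0m^{1-2/p}/\ln m$, where $c_0=c_0(p,\eps)\in(0,1)$ is chosen below. Partition $[m]$ into blocks $I_1,\ldots,I_k$ of size $m/k$. We reduce from $\Index_{mk}$. Alice holds $z\in\{0,1\}^{m\times k}$, Bob holds $(i,\ell)\in[m]\times[k]$, and they share independent uniform signs $\chi_{jc}$ for $j,c\in[m]$.

\vspace{2mm}
\noindent{\bf The Prefix.\ }
Alice forms the matrix $Y\in\R^{m\times m}$ with rows $y_j$, where $Y_{jc}:=\chi_{jc}z_{jh}/\sqrt m$ for $c\in I_h$. By Lemma~\ref{lem:signs}, $\norm{Y}\le6$ with probability $1-o(1)$. If this fails, she gives up. Otherwise $\frac34I-\frac1{144}YY^\top$ is positive definite. Let $g_1,\ldots,g_m$ be the rows of its symmetric square root. Alice inserts
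$$
u_j:=\left(\frac{y_j}{12},\ \frac{e_j}2,\ g_j\right)\in\R^{3m},\qquad j\in[m],
$$
and sends the memory state to Bob. The Gram matrix of this prefix is $I$, so its moment is $m$.

\vspace{2mm}
\noindent{\bf The Test.\ }
Bob forms the unit vector $a:=\sqrt{k/m}\sum_{c\in I_\ell}\chi_{ic}e_c$, which satisfies $\ip{y_i}{a}=z_{i\ell}/\sqrt k$. Let $\tau:=2\sqrt{(\ln m)/m}$. For $j\ne i$ and given $a$, the inner product $\ip{y_j}{a}$ is a sum of independent signs whose squared coefficients add up to at most $1/m$. By Lemma~\ref{lem:signs} and a union bound, with probability at least $1-2/m$,
\begin{equation}
\label{eq:cross}
|\ip{y_j}{a}|\le\tau\qquad\text{for all }j\ne i .
\end{equation}
Bob's test direction is the unit vector
$$
x:=\frac1W\big(12a,\ 2\tau\1,\ \mathbf 0\big),\qquad W^2:=144+4\tau^2m=144+16\ln m .
$$
It does not depend on $z$, and $\ip{u_j}{x}=(\ip{y_j}{a}+\tau)/W$. Under~\eqref{eq:cross}, all these inner products are nonnegative. Bob appends $S(x,1)$, and Lemma~\ref{lem:suffix} applies in dimension $3m$.

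\vspace{2mm}
\noindent{\bf The Gap.\ }
If $z_{i\ell}=0$, then $\ip{u_j}{x}\le2\tau/W\le m^{-1/2}$ for every $j$. Hence $\Phi\le m^{1-p/2}$, and
$$
M_p/Q^p\le3^{p+2}m^{1-p/2}.
$$
If $z_{i\ell}=1$, then $\ip{u_i}{x}\ge1/(W\sqrt k)$. Since $W^2\le17\ln m$ for large $m$,
$$
M_p/Q^p\ge(W^2k)^{-p/2}\ge(17c_0)^{-p/2}m^{1-p/2}.
$$
Choose $c_0$ so that the ratio of these thresholds is at least $2\alpha$. After rounding, the stream has dimension $6m+1\le d$, and Bob errs with probability at most $1/3+o(1)$. By Lemma~\ref{lem:index}, the memory state has $\Omega(mk)=\Omega_{p,\eps}(d^{2-2/p}/\log d)$ bits.
\end{proof}

By~\eqref{eq:exponents}, $2-2/p>\rho_p$ is equivalent to $p\sigma_p<1$, that is, to $(p-1)(p^2-2p-4)<0$. This is the range $p<1+\sqrt5$ stated in the introduction.

\section{A Lower Bound from Signed Tests}
\label{sec:all-p}

We now exceed the exponent $\rho_p$ for all $p>2$.

\begin{theorem}
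\label{thm:main}
For every real $p>2$ there is $\eta_p>0$ such that, for every constant $\eps\in(0,1)$, any one-pass $(1+\eps)$-approximation algorithm for $M_p$ in the nonnegative-cosine regime uses $\Omega_{p,\eps}(d^{\rho_p+\eta_p})$ bits.
\end{theorem}

We first reduce the theorem to the construction of codewords together with tests. Using each codeword as its own test gives the lower bound for the orthant. We then build a family with signed tests, and combine the two by a tensor product.

\subsection{Isolating Families}

\begin{definition}
\label{def:family}
An \emph{$(N,m,R,W)$-family with leakage $\iota$} consists of unit \emph{codewords} $a_1,\ldots,a_N\in\R^m_{\ge0}$ and \emph{tests} $y_1,\ldots,y_N\in\R^m$ such that $\ip{y_r}{a_i}\ge0$ for all $r,i$, and, for every $r$,
$$
\ip{y_r}{a_r}=1,\qquad\sum_{i\ne r}\ip{y_r}{a_i}^p\le\iota,\qquad\sum_{i\in[N]}\ip{a_r}{a_i}\le R,\qquad\norm{y_r}\le W .
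$$
\end{definition}

Necessarily $R,W\ge1$. Appending zero coordinates increases $m$ and leaves the other parameters unchanged.

\begin{lemma}
\label{lem:reduction}
Let $\iota:=1/(4\alpha3^{p+1})$, and let $m$ be sufficiently large. Suppose that there is an $(N,m,R,W)$-family with leakage $\iota$ such that $N\ge m$ and
\begin{equation}
\label{eq:budget}
NR^pW^{p(p+1)}\le(\iota/2)^{p+1}m^{p(p-1)/2}.
\end{equation}
Then any one-pass $(1+\eps)$-approximation algorithm for $M_p$ on nonnegative-cosine streams in dimension $2m+1$ uses $\Omega(N)$ bits. If all tests lie in $\R^m_{\ge0}$, then the same holds in the orthant regime.
\end{lemma}

\begin{proof}
Let $L^*:=\iota m^{p/2-1}W^{-p}$. Condition~\eqref{eq:budget} says that $NR^p\le m(L^*/2)^{p+1}$. Since $NR^p\ge m$, we have $L^*\ge2$. Thus $L:=\lfloor L^*\rfloor\ge L^*/2$, and $NR^p\le mL^{p+1}$.

Given $z\in\{0,1\}^N$, Alice inserts the codewords $a_i$ with $z_i=1$. Her prefix has moment at most $NR^p$. Given $r$, Bob appends $S(y_r/W,L)$, and Lemma~\ref{lem:suffix} applies. If $z_r=1$, then $M_p/Q^p\ge\Phi\ge W^{-p}$. If $z_r=0$, then both $\Phi$ and $Lm^{1-p/2}$ are at most $\iota W^{-p}$, so
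$$
M_p/Q^p\le3^{p+1}\cdot2\iota W^{-p}=\frac{W^{-p}}{2\alpha}.
$$
The stream has length at most $N+mL=m^{O_p(1)}$. The claim follows from Lemmas~\ref{lem:rounding} and~\ref{lem:index}.
\end{proof}

We obtain families by random choice followed by deletion.

\begin{lemma}
\label{lem:selection}
Let $(a,y)$ be a finitely supported random pair, where $a\in\R^m_{\ge0}$ is a unit vector, $\ip{y}{a}=1$, and $\norm{y}\le W$. Let $(a',y')$ be an independent copy, and let $\cB$ be an event determined by the two pairs, outside which $\ip{y}{a'}\ge0$. If a positive integer $N$ satisfies
$$
N\,\Pr[\cB]\le\frac1{16}
\qquad\text{and}\qquad
N\,\E\big[|\ip{y}{a'}|^p\,\1_{\neg\cB}\big]\le\frac\iota{16},
$$
then there is an $(N,m,R,W)$-family with leakage $\iota$ and $R=1+16N\,\E[\ip{a}{a'}]$. All its pairs lie in the support of $(a,y)$.
\end{lemma}

\begin{proof}
Draw $2N$ independent pairs $(a_r,y_r)$, and let $\cB_{ri}$ be the event $\cB$ for the $r$-th and $i$-th of them. Delete $r$ if $\cB_{ri}$ occurs for some $i\ne r$, if $\sum_{i\ne r}|\ip{y_r}{a_i}|^p\1_{\neg\cB_{ri}}>\iota$, or if $\sum_{i\ne r}\ip{a_r}{a_i}>R-1$. By the union bound and Markov's inequality, each of the three conditions has probability at most $1/8$. At least $5N/4$ indices survive in expectation, and any $N$ survivors form the required family.
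\end{proof}

\subsection{Sparse Codes and the Orthant}

For integers $b\le q$ and a word $\omega\in[q]^b$, let $\phi(\omega):=\sum_{j\in[b]}e_{j,\omega_j}\in\{0,1\}^{bq}$. If $\omega$ and $\omega'$ are independent and uniform, then their \emph{agreement} $A:=\ip{\phi(\omega)}{\phi(\omega')}$ is binomial with parameters $b$ and $1/q$. Writing $\lambda:=b/q\le1$, we have $\Pr[A=j]\le\lambda^j/j!$, and hence
\begin{equation}
\label{eq:binomial}
\E[A]=\lambda,\qquad\Pr[A=1]\le\lambda,\qquad\E[A^p\1_{A\ge2}]\le C_p\lambda^2,\qquad\text{where }C_p:=\sum_{j\ge2}\frac{j^p}{j!}.
\end{equation}
The next lemma is a version for real $p$ of the sparse code in~\cite[Section~8.2]{Zha26}.

\begin{lemma}
\label{lem:sparse}
Fix $\iota\in(0,1)$. For all sufficiently large $m$ and all integers $1\le k\le\sqrt m$, there is an $(N,m,R,1)$-family with leakage $\iota$ in which $y_i=a_i$ for all $i$, and
$$
N=\Theta_{p,\iota}(mk^{p-2}),\qquad R=O(k^{p-1}).
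$$
\end{lemma}

\begin{proof}
Take $b:=k$ and $q:=\lfloor m/k\rfloor\ge k$, and let $a=y:=\phi(\omega)/\sqrt k$ for a uniform word $\omega$. By~\eqref{eq:binomial}, $\E[\ip{a}{a'}]=1/q$ and $\E[\ip{y}{a'}^p]\le(1+C_p)/(qk^{p-1})$. Apply Lemma~\ref{lem:selection} with $\cB=\emptyset$ and $N:=\lfloor\iota qk^{p-1}/(16(1+C_p))\rfloor$.
\end{proof}

\begin{theorem}
\label{thm:orthant-lb}
For every real $p>2$ and every constant $\eps\in(0,1)$, any one-pass $(1+\eps)$-approximation algorithm for $M_p$ in the orthant regime uses $\Omega_{p,\eps}(d^{\rho_p})$ bits.
\end{theorem}

\begin{proof}
Let $m:=\lfloor(d-1)/2\rfloor$ and $k:=\lfloor c_0m^{\sigma_p}\rfloor$ with $c_0\in(0,1)$, and take $\iota$ from Lemma~\ref{lem:reduction}. By~\eqref{eq:exponents}, the family of Lemma~\ref{lem:sparse} satisfies
$$
NR^p=O_{p,\iota}\big(mk^{p^2-2}\big)=O_{p,\iota}\big(c_0^{p^2-2}m^{p(p-1)/2}\big).
$$
Thus~\eqref{eq:budget} holds for a small enough constant $c_0$. Since $N=\Theta_{p,\eps}(m^{\rho_p})$ and $\rho_p>1$, Lemma~\ref{lem:reduction} gives the theorem.
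\end{proof}

\subsection{The Signed-Test Construction}

With sparsity $k$, Lemma~\ref{lem:sparse} gives about $mk^{p-2}$ codewords. The next lemma gains a factor $e^{\gamma t}$ over this count, for $m=(bq)^t$ and $k=b^t$, while keeping the tests short.

\begin{lemma}
\label{lem:signed}
There are integers $2\le b\le q$ and a number $\gamma\in(0,1/12]$, depending only on $p$, with the following property. For every $\iota\in(0,1)$ and all sufficiently large $t$, there is an $(N,(bq)^t,R,W)$-family with leakage $\iota$ such that
$$
N=\Theta_{p,\iota}\big(e^{\gamma t}(bq)^tb^{(p-2)t}\big),\qquad R=O\big(e^{\gamma t}b^{(p-1)t}\big),\qquad W^{p(p+1)}=O_p\big(e^{\gamma t}\big).
$$
\end{lemma}

\begin{proof}
Let $C_p':=2^p(1+C_p)$, and fix an integer $b$ with
\begin{equation}
\label{eq:b}
\sqrt b\ge\max\{56(p+1),\ 8C_p'\}.
\end{equation}
Write $\lambda:=b/q$ and $\tau:=\lambda\sqrt b$. Both tend to zero as $q$ grows. Since $p>2$, we can fix $q\ge b$ so large that
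\begin{equation}
\label{eq:q}
\tau\le\frac1{3p},\qquad(2\tau)^p\le\lambda^2,\qquad\lambda^{1/12}\le e^{-2}b^{-p}.
\end{equation}
Set $\gamma:=p\tau/4\le1/12$ and $\theta:=1/(1-3\tau)$. We have $\tau\le1/6$, and $1/(1-x)\le e^{2x}$ on $[0,1/2]$. Therefore
\begin{equation}
\label{eq:elementary}
1\le\theta\le2,\qquad\theta^{1/12}\le e^{\tau/2},\qquad\frac b{b-\tau}\le e^{2\tau/b}.
\end{equation}

\vspace{2mm}
\noindent{\bf Two Affine Responses.\ }
Define
$$
f(A):=A-\tau,\qquad g(A):=2\tau+(1-3\tau)A .
$$
For every integer $A\ge0$, we have $g(A)>0$ and
\begin{equation}
\label{eq:domination}
|f(A)|\le\theta^{A-1}g(A).
\end{equation}
Indeed, at $A=0$ this reads $\tau\le2\tau(1-3\tau)$. At $A=1$ both sides equal $1-\tau$. For $A\ge2$ the right side is at least $\theta g(A)\ge A$.

For an affine function $h(A)=h_0+h_1A$, let $\psi_h(\omega):=(h_0/b)\1+h_1\phi(\omega)\in\R^{bq}$. If $\omega$ and $\omega'$ have agreement $A$, then
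\begin{equation}
\label{eq:psi}
\ip{\psi_h(\omega)}{\phi(\omega')}=h(A),\qquad\norm{\psi_h(\omega)}^2=h_0^2/\lambda+2h_0h_1+h_1^2b .
\end{equation}

\vspace{2mm}
\noindent{\bf Codewords and Tests.\ }
Draw independent uniform words $\omega^1,\ldots,\omega^t\in[q]^b$. Let $X_0:=f(b)^t+\theta^{t/12}g(b)^t\ge(b-\tau)^t$, and define
$$
a:=b^{-t/2}\bigotimes_{l\in[t]}\phi(\omega^l),
\qquad
y:=\frac{b^{t/2}}{X_0}\Big(\bigotimes_{l\in[t]}\psi_f(\omega^l)+\theta^{t/12}\bigotimes_{l\in[t]}\psi_g(\omega^l)\Big).
$$
Then $a$ is a nonnegative unit vector in dimension $(bq)^t$, and $\ip{y}{a}=1$. Let $(a',y')$ be an independent copy, and let $A_1,\ldots,A_t$ be the agreements of corresponding words. These are independent, and
\begin{equation}
\label{eq:responses}
\E[\ip{a}{a'}]=q^{-t},
\qquad
\ip{y}{a'}=\frac1{X_0}\Big(\prod_lf(A_l)+\theta^{t/12}\prod_lg(A_l)\Big).
\end{equation}

\vspace{2mm}
\noindent{\bf Nonnegativity.\ }
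Let $\cB$ be the event that $\sum_lA_l>13t/12$. Outside $\cB$, multiplying~\eqref{eq:domination} over $l$ gives $|\prod_lf(A_l)|\le\theta^{t/12}\prod_lg(A_l)$. Hence
\begin{equation}
\label{eq:sandwich}
0\le\ip{y}{a'}\le\frac{2\theta^{t/12}}{(b-\tau)^t}\prod_lg(A_l)\qquad\text{outside }\cB .
\end{equation}
Moreover, $\E[\lambda^{-A_l}]=(1-1/q+1/b)^b\le e$. Markov's inequality and~\eqref{eq:q} give
\begin{equation}
\label{eq:bad}
\Pr[\cB]\le\big(e\lambda^{13/12}\big)^t\le\big(\lambda b^{-p}e^{-\gamma}\big)^t .
\end{equation}

\vspace{2mm}
\noindent{\bf Leakage.\ }
We have $g(0)=2\tau$, $g(1)=1-\tau$, and $g(A)\le A$ for $A\ge2$. By~\eqref{eq:binomial} and~\eqref{eq:q},
$$
\E[g(A_l)^p]\le\lambda(1-\tau)^p+(1+C_p)\lambda^2\le\lambda(1-\tau)^p(1+C_p'\lambda)\le\lambda e^{-p\tau+C_p'\lambda}.
$$
By~\eqref{eq:b}, both $C_p'\lambda=C_p'\tau/\sqrt b$ and $2p\tau/b$ are at most $p\tau/8$. Combining this with~\eqref{eq:sandwich} and~\eqref{eq:elementary}, we get
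\begin{equation}
\label{eq:leakage}
\E\big[|\ip{y}{a'}|^p\1_{\neg\cB}\big]\le2^p\left(\lambda b^{-p}\exp\Big(\frac{p\tau}2+\frac{2p\tau}b-p\tau+C_p'\lambda\Big)\right)^t\le2^p\big(\lambda b^{-p}e^{-\gamma}\big)^t .
\end{equation}

\vspace{2mm}
\noindent{\bf Length of the Tests.\ }
Since $\tau^2/\lambda=\tau\sqrt b$ and $\theta\le2$, equation~\eqref{eq:psi} gives
$$
\norm{\psi_f}^2\le b+\tau\sqrt b,
\qquad
\theta^2\norm{\psi_g}^2=4\theta^2\tau\sqrt b+4\theta\tau+b\le b+24\tau\sqrt b .
$$
Thus $\norm{\psi_f}$ and $\theta^{1/12}\norm{\psi_g}$ are both at most $\sqrt b\,e^{12\tau/\sqrt b}$, and
$$
\norm{y}\le2\left(\frac b{b-\tau}\right)^te^{12\tau t/\sqrt b}\le2e^{14\tau t/\sqrt b}=:W .
$$
By~\eqref{eq:b}, $14p(p+1)\tau/\sqrt b\le\gamma$. Hence $W^{p(p+1)}\le2^{p(p+1)}e^{\gamma t}$.

By~\eqref{eq:bad} and~\eqref{eq:leakage}, Lemma~\ref{lem:selection} applies with $N:=\lfloor\iota2^{-p-4}(e^\gamma b^p/\lambda)^t\rfloor$. Since $b^p/\lambda=bq\cdot b^{p-2}$, this is the stated size. Finally,~\eqref{eq:responses} gives $R=1+16Nq^{-t}=O(e^{\gamma t}b^{(p-1)t})$.
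\end{proof}

\subsection{The Reduction}

The sparsity of the family in Lemma~\ref{lem:signed} is tied to its dimension. We adjust it by tensoring with an ordinary sparse code.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $b,q,\gamma$ from Lemma~\ref{lem:signed} and $\iota$ from Lemma~\ref{lem:reduction}. Let $m:=\lfloor(d-1)/2\rfloor$ and $\nu:=\min\{\sigma_p/2,\,1-2\sigma_p\}>0$. Let $t$ be the largest integer with $m_1:=(bq)^t\le m^\nu$. For a constant $c_0\in(0,1)$ chosen below, set
$$
\Gamma:=e^{\gamma t},\qquad m_2:=\lfloor m/m_1\rfloor,\qquad k:=c_0m^{\sigma_p}\Gamma^{-(p+2)/(p^2-2)},\qquad k_2:=\lfloor k/b^t\rfloor .
$$

We first check that $1\le k_2\le\sqrt{m_2}$. The integer $k_2^2$ is at most $m^{2\sigma_p}\le m/m_1$, so it is at most $m_2$. Also, $(p+2)/(p^2-2)\le2$ and $\Gamma^2\le q^t$, so
$$
k/b^t\ge c_0m^{\sigma_p}/m_1\ge c_0m^{\sigma_p/2}\ge1
$$
for large $m$. In particular, $k/2\le b^tk_2\le k$.

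Take the family $(a_i,y_i)$ of Lemma~\ref{lem:signed} with parameter $t$, and the family $(a_j',y_j')$ of Lemma~\ref{lem:sparse} with parameters $m_2$ and $k_2$, both with leakage $\iota/3$. Form all pairs $(a_i\otimes a_j',\,y_i\otimes y_j')$. Inner products multiply, and hence so do the four parameters of Definition~\ref{def:family}. The leakage is at most $(1+\iota/3)^2-1\le\iota$. After padding to dimension $m$, we have an $(N,m,R,W)$-family with
$$
N=\Theta(\Gamma mk^{p-2}),\qquad R=O(\Gamma k^{p-1}),\qquad W^{p(p+1)}=O(\Gamma),
$$
where the constants depend on $p$ and $\iota$ but not on $c_0$. By the choice of $k$ and~\eqref{eq:exponents},
$$
NR^pW^{p(p+1)}=O\big(\Gamma^{p+2}mk^{p^2-2}\big)=O\big(c_0^{p^2-2}m^{p(p-1)/2}\big).
$$
Fix $c_0$ small enough that~\eqref{eq:budget} holds. The size of the family is then
$$
N=\Theta_{p,\eps}\Big(m^{\rho_p}\,\Gamma^{1-\frac{(p-2)(p+2)}{p^2-2}}\Big)=\Theta_{p,\eps}\Big(m^{\rho_p}\,\Gamma^{\frac2{p^2-2}}\Big).
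$$
Since $\Gamma=\Theta(m^{\gamma\nu/\ln(bq)})$, we have $N=\Theta_{p,\eps}(m^{\rho_p+\eta_p})$, where
$$
\eta_p:=\frac{2\gamma\nu}{(p^2-2)\ln(bq)}>0
$$
depends only on $p$. In particular $N\ge m$ for large $m$, and Lemma~\ref{lem:reduction} completes the proof.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

For every real $p>2$, the one-pass space complexity of approximating $M_p$ has exponent exactly $\rho_p$ for vectors with nonnegative coordinates, and a strictly larger exponent for vectors with nonnegative cosines. In the instances of Theorem~\ref{thm:main}, Alice's vectors all lie in the orthant, so negative coordinates in the suffix alone are enough to create the difference.

The exponent under nonnegative cosine remains open. It lies between $\max\{2-2/p,\,\rho_p+\eta_p\}$ and $p/2$, and so between $4/3$ and $3/2$ for the third moment. Our orthant algorithm charges large entries to their columns, and we do not know a substitute for this step that uses only the Gram matrix. The optimal joint dependence on $d$ and $\eps$ is open in both regimes.

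\appendix

\section{Math Tools}

\begin{lemma}
\label{lem:signs}
Let $\chi_c$ and $\chi_{jc}$ denote independent uniform signs.
\begin{enumerate}
\item[(i)] If $\sum_cw_c^2\le1/m$, then $\Pr[\sum_c\chi_cw_c>x]\le e^{-mx^2/2}$ for every $x>0$.
\item[(ii)] If $Y\in\R^{m\times m}$ has entries $\chi_{jc}w_{jc}$ for fixed numbers $|w_{jc}|\le1/\sqrt m$, then $\Pr[\norm{Y}>6]\le e^{-m/10}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is Hoeffding's inequality. For (ii), the unit sphere of $\R^m$ has a $1/4$-net $\mathcal N$ of size at most $9^m$, and $\norm{Y}\le2\max_{v,v'\in\mathcal N}v^\top Yv'$; see~\cite[Sections~4.2 and~4.4]{Ver18}. By (i), each $v^\top Yv'$ exceeds $3$ with probability at most $e^{-9m/2}$. The union bound gives $81^me^{-9m/2}\le e^{-m/10}$.
\end{proof}

\end{document}
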